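# Factorizing the quantum current: a short proof of Kožić's module correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kožić proved that modules for the Etingof–Kazhdan quantum affine vertex algebra of $\mathfrak{gl}_N$ at level $c$ are the same as restricted level $c$ modules for the quantum current algebra $\mathrm A(\overline R)$. We give a short proof. The current factors uniquely into a creation part and an annihilation part. Its commutation relation then splits, according to the signs of the two exponents, into RTT relations for the factors. Vertex operators become normally ordered products, and the $\mathcal S$-Jacobi identity becomes the three-term identity for the delta function.

## 1. Introduction

**Known results.** Reshetikhin and Semenov-Tian-Shansky [RS] introduced the quantum current and derived its commutation relation from the RTT relations. Etingof and Kazhdan [EK] used it to construct a quantum vertex algebra $V$. Kožić [K, Theorem 3.9] proved that $V$-modules are exactly the restricted modules for the algebra $\mathrm A(\overline R)$ defined by the current relation.

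His is the only proof I know. It has five parts:

1. Inductions with the Yang–Baxter equation give exchange and truncation properties of products of currents.
2. A second model of $V$ is built from $\mathrm A(\overline R)$ and compared with the first.
3. Weak associativity is checked using crossing symmetry.
4. Li's theory [Li] upgrades weak associativity to the $\mathcal S$-Jacobi identity.
5. An auxiliary operator on $V\otimes V$ is constructed to prove the converse.

The trigonometric analogue [K2] is also built on the exchange and truncation properties. It is known, too, that restricted modules for the double Yangian are $V$-modules; see [BJKY, §4] and [BK, §4]. In the trigonometric case over $\mathbb C(q)$, Ding [D, Proposition 3.1] showed that the current relation presents the quantum affine algebra.

**What is new.** We prove Kožić's theorem for all $N\ge2$ and $c\in\mathbb C$ without any of these five parts. The new step is Lemma 2: *the current relation forces the RTT relations on the two factors of the current*. After that, a single formula, (9), gives both directions of the theorem and shows that they are mutually inverse. We assume only the construction of $V$, which is needed to state the theorem, and elementary delta-function calculus. No result proved in [K] is used.

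As a by-product, both kinds of module are the same as restricted modules for the RTT double Yangian. The introduction of [KL] attributes such a correspondence to Kožić, but [K, Remark 2.7] only suggests the connection, and I have not found a proof in the literature.

Several devices are borrowed. Lemma 1 is the formal Birkhoff factorization; compare [A]. Normally ordered products and RTT relations for tuples appear in [EK, §2.1]. Letting an algebra act on a space of fields follows Li [LL, Chapters 5–6]. Deducing a Jacobi identity from a normally ordered product follows [FLM, Chapter 8].

## 2. Definitions and statement

### Fields

All maps are $\mathbb C[[h]]$-linear, and $W$ denotes a topologically free $\mathbb C[[h]]$-module. Tensor products and spaces of series are $h$-adically completed. Thus $W((x_1,\dots,x_n))$ consists of the series whose exponents are bounded below modulo each power of $h$. A negative power of a sum is expanded in nonnegative powers of all summands but the first.

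The space of *fields* $\mathcal E=\operatorname{Hom}(W,W((x)))$ is topologically free. Split it as $\mathcal E_+\oplus\mathcal E_-$, writing $f=f_++f_-$ for the parts with nonnegative and negative powers of $x$. Elements of $\mathcal E_+$ act on $W((x))$, and elements of $\mathcal E_-$ act on $W[x^{\pm1}]$. So $\mathcal E_\pm$ are closed under multiplication, and $\mathcal E$ is an $(\mathcal E_+,\mathcal E_-)$-bimodule.

### Currents and RTT pairs

Let $P$ be the flip of $\mathbb C^N\otimes\mathbb C^N$. Put $R(x)=1-hP/x$ and $\overline R(x)=g(x/h)R(x)$, where $g(x)\in1+x^{-1}\mathbb C[[x^{-1}]]$ is defined by $g(x+N)=g(x)(1-x^{-2})$. Then $\overline R(x)\overline R(-x)=1$ [JKMY, §2.2]. Abbreviate
$$
\rho=\overline R(x-y),\quad \rho_c=\overline R(x-y+hc),\quad
\lambda=\overline R(-y+x),\quad \lambda_c=\overline R(-y+x-hc).
$$
For a matrix series $M$, the symbol $M_1$ means $M(x)$ acting on the first tensor factor, and $M_2$ means $M(y)$ acting on the second, unless another argument is shown.

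The algebra $\mathrm A(\overline R)$ is generated by a central element $C$ and the coefficients of $\mathcal T(x)=1-h\sum_{i,j}\sum_{r\in\mathbb Z} e_{ij}\otimes\tau_{ij}^{(r)}x^{-r-1}$. At $C=c$ its defining relation is
$$
\mathcal T_1\,\rho_c^{-1}\,\mathcal T_2\,\rho=\lambda^{-1}\,\mathcal T_2\,\lambda_c\,\mathcal T_1. \tag{1}
$$
The algebra is completed so that the sums in (1) converge, and its $h$-torsion is factored out. On restricted modules, infinite sums act as limits. So, as in [K], a *restricted module of level $c$* is a topologically free $W$ with a matrix $\mathcal T\in1+h\operatorname{Mat}_N(\mathcal E)$ satisfying (1).

A *pair* on $W$ consists of $A\in1+h\operatorname{Mat}_N(\mathcal E_+)$ and $B\in1+h\operatorname{Mat}_N(\mathcal E_-)$. Both are invertible. We call it an *RTT pair* if
$$
\begin{aligned}
\lambda A_1A_2&=A_2A_1\lambda, &\qquad \rho B_1^{-1}B_2^{-1}&=B_2^{-1}B_1^{-1}\rho,\\
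\rho_cB_1^{-1}A_2&=A_2B_1^{-1}\rho, & \lambda_cA_1B_2^{-1}&=B_2^{-1}A_1\lambda.
\end{aligned}\tag{2}
$$
In the first row, $\lambda$ and $\rho$ may be replaced by $x-y-hP$, since they differ from it by invertible scalar factors. The two relations in the second row are equivalent: interchange the tensor factors and the variables, and use $\overline R(x)\overline R(-x)=1$. Setting $A=T^+(x)$ and $B=T(x+hc/2)^{-1}$, we see that an RTT pair is exactly a restricted level $c$ action of the double Yangian.

### Tuples

Let $\mathbf x=(x_1,\dots,x_n)$ and $\mathbf y=(y_1,\dots,y_m)$, with $n,m\ge0$. Give each variable its own copy of $\mathbb C^N$, on which the matrices with that argument act. Put
$$
A(\mathbf x)=A(x_1)\cdots A(x_n),\qquad B(\mathbf x)=B(x_n)\cdots B(x_1),\qquad \mathcal N(\mathbf x)=A(\mathbf x)B(\mathbf x).
$$
The entries of $\mathcal N(\mathbf x)$ map $W$ to $W((\mathbf x))$. Hence we may substitute $z+\mathbf u=(z+u_1,\dots,z+u_n)$ for $\mathbf x$.

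For tuples, each of $r=\rho,\rho_c,\lambda,\lambda_c$ stands for
$$
(r_{1m}\cdots r_{11})(r_{2m}\cdots r_{21})\cdots(r_{nm}\cdots r_{n1}),
$$
where $r_{ij}$ is $r$ in the variables $(x_i,y_j)$. Kožić's products of currents are defined by
$$
\mathcal T_{[0]}=1,\qquad \mathcal T_{[m+1]}(x,\mathbf y)=\mathcal T(x)\,\rho_c^{-1}\,\mathcal T_{[m]}(\mathbf y)\,\rho. \tag{3}
$$

The products in (2) and in Section 3 exist and are associative for the following reason. The entries of $\rho^{\pm1}$ and $\rho_c^{\pm1}$ lie in $K=\mathbb C[\mathbf x^{\pm1}]((\mathbf y))[[h]]$. Consider the $K$-modules
$$
W\otimes K\ \subset\ W[\mathbf x^{\pm1}]((\mathbf y))\ \subset\ W((\mathbf x))((\mathbf y)).
$$
The entries of $B(x_i)$ and $B(y_j)$ act on the first, those of $B(x_i)$ and $A(y_j)$ on the second, and those of $A(x_i)$ and $A(y_j)$ on the third. The same holds for the inverse matrices. Each product involving $\rho$, read from right to left, moves up this chain. For products involving $\lambda$, interchange $\mathbf x$ and $\mathbf y$.

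### The quantum vertex algebra

We recall the construction from [EK, §2.1], in the $\mathfrak{gl}_N$ form of [JKMY, §4.2].

The space $V$ is the $h$-adically completed dual Yangian, with unit $\mathbf 1$. It is generated by the coefficients of $T^+(u)=1-h\sum_{i,j}\sum_{r\ge1}e_{ij}\otimes t_{ij}^{(-r)}u^{r-1}$, subject to the relation
$$
(u-v-hP)\,T_1^+(u)T_2^+(v)=T_2^+(v)T_1^+(u)\,(u-v-hP) \tag{4}
$$
divided by $h^2$. As the vacuum module of the double Yangian, $V$ carries an RTT pair in which $A$ is left multiplication by $T^+$ and $B(x)\mathbf 1=\mathbf 1$. Thus $\mathcal N(\mathbf u)\mathbf 1=T^+(\mathbf u):=T^+(u_1)\cdots T^+(u_n)$.

Let $T'=T^+\otimes\mathbf 1$ and $T''=\mathbf 1\otimes T^+$, which are matrices over $V\otimes V$. Let $Q(z)$ be $\rho$ evaluated at $\mathbf x=z+\mathbf u$, $\mathbf y=\mathbf v$. Its entries lie in $\mathbb C[z^{-1}][[\mathbf u,\mathbf v,h]]$. Put
$$
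\xi=T'(\mathbf u)\,Q(z+hc)^{-1}\,T''(\mathbf v)\,Q(z),\qquad
\eta=Q(z)^{-1}\,T''(\mathbf v)\,Q(z-hc)\,T'(\mathbf u).
$$
The vertex operators and the braiding of $V$ are defined by
$$
Y(T^+(\mathbf u),z)=\mathcal N(z+\mathbf u),\qquad \mathcal S(z)\eta=\xi. \tag{5}
$$
The only quantum vertex algebra axiom we use is unitarity, $\mathcal S(-z)\,\sigma\,\mathcal S(z)=\sigma$, where $\sigma$ is the flip of $V\otimes V$.

The span of the coefficients of all the $T^+(\mathbf u)$ contains $h^n$ times every monomial of length $n$ in the generators. This gives the following principle.

> **(S)** A map from $V$ to a topologically free module is determined by its values on the $T^+(\mathbf u)$. The same holds for $V\otimes V$ and the $T'(\mathbf u)T''(\mathbf v)$.

### Modules

Let $\delta(t)=\sum_{k\in\mathbb Z}t^k$ and
$$
\delta_1=z^{-1}\delta\Big(\frac{x-y}{z}\Big),\qquad
\delta_2=z^{-1}\delta\Big(\frac{y-x}{-z}\Big),\qquad
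\delta_3=y^{-1}\delta\Big(\frac{x-z}{y}\Big).
$$
We use the standard identities [LL, §2.3]
$$
\delta_1-\delta_2=\delta_3=x^{-1}\delta\Big(\frac{y+z}{x}\Big). \tag{6}
$$
We also use the standard substitutions $z\mapsto x-y$ next to $\delta_1$, $z\mapsto-y+x$ next to $\delta_2$, and $x\mapsto y+z$ next to $\delta_3$.

Given a map $Y_W:V\to\mathcal E$, write $\mu_{x,y}(a\otimes b)=Y_W(a,x)Y_W(b,y)$ and $Y(z)(a\otimes b)=Y(a,z)b$. For $\theta\in V\otimes V$ put
$$
J(\theta)=\delta_1\,\mu_{x,y}(\theta)-\delta_2\,\mu_{y,x}\big(\mathcal S(-z)\sigma\theta\big)-\delta_3\,Y_W\big(Y(z)\theta,y\big).
$$
Then $(W,Y_W)$ is a *$V$-module* if $Y_W(\mathbf 1,z)=1$ and $J=0$. The latter is the $\mathcal S$-Jacobi identity.

For either kind of module, a *submodule* is a topologically free $W_1\subset W$ on which the defining fields restrict to fields. This is how the term is used in [K]; see also Remark 1.

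**Theorem** (Kožić)**.**

**(a)** *Let $W$ be a restricted $\mathrm A(\overline R)$-module of level $c$. Then the entries of $\mathcal T_{[n]}(\mathbf x)$ map $W$ to $W((\mathbf x))$, and $W$ has a unique $V$-module structure such that*
$$Y_W(T^+(\mathbf u),z)=\mathcal T_{[n]}(z+\mathbf u)\qquad\text{for all }n\ge1.$$

**(b)** *Every $V$-module $W$ has a unique structure of restricted $\mathrm A(\overline R)$-module of level $c$ such that $\mathcal T(z)=Y_W(T^+(0),z)$.*

**(c)** *These constructions are mutually inverse, and the two structures have the same homomorphisms and the same submodules.*

## 3. Factorization

**Lemma 1.** *Every $\mathcal T\in1+h\operatorname{Mat}_N(\mathcal E)$ equals $AB$ for a unique pair $(A,B)$.*

*Proof.* Write $\mathcal T=1+ht$, $A=1+hf_+$ and $B=1+hf_-$, with $f\in\operatorname{Mat}_N(\mathcal E)$ unknown. The equation becomes $f=t-hf_+f_-$. The right side is an $h$-adic contraction in $f$, so it has a unique fixed point. ∎

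For any pair, the four relations (2) are equivalent to the vanishing of
$$
\begin{aligned}
D^{++}&=\lambda^{-1}A_2A_1\lambda-A_1A_2, &\qquad D^{--}&=\rho^{-1}B_1B_2\rho-B_2B_1,\\
D^{-+}&=B_1\rho_c^{-1}A_2-A_2\rho^{-1}B_1, & D^{+-}&=B_2\lambda_cA_1-A_1\lambda B_2.
\end{aligned}
$$
If $\mathcal T=AB$, the two sides of (1) are telescoping sums:
$$
\begin{aligned}
A_1B_1\,\rho_c^{-1}A_2B_2\,\rho&=A_1A_2B_2B_1+A_1D^{-+}B_2\,\rho+A_1A_2D^{--},\\
\lambda^{-1}A_2B_2\,\lambda_cA_1B_1&=A_1A_2B_2B_1+\lambda^{-1}A_2D^{+-}B_1+D^{++}B_2B_1.
\end{aligned}\tag{7}
$$

**Lemma 2.** *For a pair $(A,B)$, the matrix $\mathcal T=AB$ satisfies (1) if and only if $(A,B)$ is an RTT pair.*

*Proof.* The "if" part follows from (7).

For the converse, sort the monomials $x^ay^b$ into four quadrants by the signs of $a$ and $b$, counting $0$ as positive. Each of $B_1$, $\rho^{-1}$, $\rho_c^{-1}$ is $1$ plus terms in the quadrant $(-,+)$. Hence $D^{-+}$ is supported in $(-,+)$. In the same way, $D^{+-}$ is supported in $(+,-)$.

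The scalar $g$ cancels in the other two defects, and
$$
\begin{aligned}
R(x-y)D^{--}&=[B_1,B_2]-h\,\frac{B_1(x)B_2(y)-B_1(y)B_2(x)}{x-y}\,P,\\
R(-y+x)D^{++}&=[A_2,A_1]-h\,\frac{A_2(y)A_1(x)-A_2(x)A_1(y)}{-y+x}\,P.
\end{aligned}
$$
Both numerators are skew-symmetric in $x$ and $y$. For $a>b$, the quotient $(x^ay^b-x^by^a)/(x-y)$ is a Laurent polynomial with all exponents in $[b,a-1]$. So these two series are supported in $(-,-)$ and $(+,+)$ respectively.

Now assume (1), and suppose that all four defects vanish modulo $h^k$. This is trivially true for $k=0$. The matrices $A$, $B$ and all the $R$-matrices are congruent to $1$ modulo $h$, so (7) gives
$$
D^{-+}+R(x-y)D^{--}\equiv D^{+-}+R(-y+x)D^{++}\pmod{h^{k+1}}.
$$
The four terms lie in four different quadrants, so each vanishes modulo $h^{k+1}$. Hence so does each defect. By induction, all four defects are zero. ∎

**Lemma 3.** *For an RTT pair and any tuples $\mathbf x,\mathbf y$,*
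$$
\mathcal N(\mathbf x)\,\rho_c^{-1}\,\mathcal N(\mathbf y)\,\rho=\mathcal N(\mathbf x,\mathbf y)=\lambda^{-1}\,\mathcal N(\mathbf y)\,\lambda_c\,\mathcal N(\mathbf x). \tag{8}
$$
*In particular, $\mathcal T_{[n]}(\mathbf x)=\mathcal N(\mathbf x)$ for $\mathcal T=AB$.*

*Proof.* In the variables $(x_i,y_j)$, each relation in (2) has the form $r_{ij}L_iM_j=M_jL_ir'_{ij}$. The matrices $r_{ij}$ and $r'_{ij}$ have scalar entries, so they commute with $L_k$ for $k\ne i$ and with $M_l$ for $l\ne j$. Moving $L_i$ past $M_1,\dots,M_m$ in turn gives
$$
(r_{im}\cdots r_{i1})\,L_i\,M_1\cdots M_m=M_1\cdots M_m\,L_i\,(r'_{im}\cdots r'_{i1}).
$$
Applying this for $i=n,\dots,1$ proves (2) with $A_1,B_1,A_2,B_2$ replaced by $A(\mathbf x),B(\mathbf x),A(\mathbf y),B(\mathbf y)$. After this replacement the defects vanish, and (7) becomes (8). The last claim follows from (3) and (8) by induction. ∎

## 4. The Jacobi identity on generating series

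**Lemma 4.** *Let $Y_W:V\to\mathcal E$ be any map, and put $F=Y_W(T^+(\mathbf u),x)$ and $G=Y_W(T^+(\mathbf v),y)$. Then $J=0$ if and only if, for all tuples $\mathbf u,\mathbf v$,*
$$
\begin{aligned}
&\delta_1\,F\,Q(x-y+hc)^{-1}\,G\,Q(x-y)-\delta_2\,Q(-y+x)^{-1}\,G\,Q(-y+x-hc)\,F\\
&\qquad=\delta_3\,Y_W\big(T^+(z+\mathbf u,\mathbf v),y\big).
\end{aligned}\tag{9}
$$

*Proof.* Apply $J$ to matrices entrywise, extending it linearly over $\mathbb C[z^{-1}][[\mathbf u,\mathbf v,h]]$. By (5) and unitarity,
$$\mathcal S(-z)\sigma\xi=\sigma\eta.$$
The first equality of (8) on $V$, applied to $\mathbf 1$ at $\mathbf x=z+\mathbf u$ and $\mathbf y=\mathbf v$, gives
$$Y(z)\xi=T^+(z+\mathbf u,\mathbf v).$$
After substituting for $z$ next to $\delta_1$ and $\delta_2$, the equation $J(\xi)=0$ is therefore exactly (9).

We have $\xi=\Gamma\big(T'(\mathbf u)T''(\mathbf v)\big)$, where $\Gamma$ acts only on the matrix factors, by
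$$
\Gamma(p\otimes q)=(p\otimes1)\,Q(z+hc)^{-1}\,(1\otimes q)\,Q(z).
$$
The operator $\Gamma$ commutes with $J$, and it is invertible because $\Gamma\equiv\mathrm{id}$ modulo $h$. So (9) is equivalent to $J\big(T'(\mathbf u)T''(\mathbf v)\big)=0$. Now apply (S). ∎

## 5. Proof of the theorem

**(a)** By Lemmas 1 and 2, $\mathcal T=AB$ for an RTT pair. By Lemma 3, $\mathcal T_{[n]}(\mathbf x)=\mathcal N(\mathbf x)$, which proves the first claim.

For $e\in\mathcal E$ put
$$
T^+(u)\cdot e(z)=A(z+u)\,e(z)\,B(z+u).
$$
The right side is congruent to $e(z)$ modulo $h$, so this defines operators $t_{ij}^{(-r)}$ on $\mathcal E$. Iterating gives
$$T^+(\mathbf u)\cdot e(z)=A(z+\mathbf u)\,e(z)\,B(z+\mathbf u).$$
These operators satisfy (4). Indeed, by the first row of (2), moving $x-y-hP$ from left to right turns $A_1A_2$ into $A_2A_1$ and $B_2B_1$ into $B_1B_2$; now put $x=z+u$ and $y=z+v$. Since $\mathcal E$ is topologically free, the algebra $V$ acts on it.

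Define $Y_W(a,z)=a\cdot\mathrm{id}_W$. Then $Y_W(\mathbf 1,z)=1$ and $Y_W(T^+(\mathbf u),z)=\mathcal N(z+\mathbf u)$, as required. By (S), no other map has these values.

It remains to check (9). Put $H(x,y)=\mathcal N(x+\mathbf u,y+\mathbf v)$. The entries of its coefficients in $\mathbf u,\mathbf v$ map $W$ to $W((x,y))$, so $H$ can be multiplied by each $\delta_i$. By (8), the left side of (9) is $(\delta_1-\delta_2)H(x,y)$. The right side is $\delta_3H(y+z,y)=\delta_3H(x,y)$. These agree by (6).

**(b)** Let $W$ be a $V$-module, so that (9) holds. The matrix $\mathcal T(x)=Y_W(T^+(0),x)$ lies in $1+h\operatorname{Mat}_N(\mathcal E)$. It determines the $\tau_{ij}^{(r)}$ because $W$ is torsion-free.

Take $\mathbf u=\mathbf v=(0)$ in (9) and apply $\operatorname{Res}_z$. The right side has no negative powers of $z$, and $\operatorname{Res}_z\delta_1=\operatorname{Res}_z\delta_2=1$. The result is (1).

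**(c)** In any $V$-module, take $\mathbf u=(0)$ in (9) and apply $\operatorname{Res}_x$. Since $\operatorname{Res}_x\delta_3=1$, this expresses $Y_W(T^+(z,\mathbf v),y)$ in terms of $\mathcal T(x)$ and $Y_W(T^+(\mathbf v),y)$, by a formula that is the same for every module.

By induction on the length of $\mathbf v$, starting from $Y_W(\mathbf 1,y)=1$, a map between $V$-modules that intertwines the currents intertwines every $Y_W(T^+(\mathbf v),y)$. By (S), it is a $V$-homomorphism. Conversely, a $V$-homomorphism intertwines the currents by their definition.

Applied to the identity map, this shows that a $V$-module structure is determined by its current. Also, (a) followed by (b) returns $\mathcal T$. So the two constructions are mutually inverse.

Finally, a submodule of either kind is a subspace with a module structure for which the inclusion is a homomorphism. Hence the two kinds of submodule coincide. ∎

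Lemmas 1 and 2 now also give the following.

**Corollary.** *The formula $Y_W(T^+(0),z)=T^+(z)\,T(z+hc/2)^{-1}$ gives a bijection between $V$-module structures on $W$ and restricted level $c$ actions of the double Yangian on $W$.*

## 6. Two remarks

Neither remark is needed for the proof above.

**Remark 1 (submodules).** An invariant, topologically free $W_1\subset W$ is automatically restricted if $W_1\cap hW=hW_1$, but not in general. For example, take $c=0$ and $W=\mathbb C[s][[h]]$. Let $\tau_{ij}^{(r)}=\delta_{ij}(hs)^r$ for $r\ge0$, and let the other modes be zero. Then $W_1=\mathbb C[[h,hs]]$ is closed and invariant, but $(hs)^r\notin hW_1$ for every $r$. So the same convention must be used for both kinds of submodule.

If one asks only for invariance on both sides, the submodule statement holds for every closed $W_1$. The fields whose coefficients preserve $W_1$ form a closed submodule $\mathcal E'\subset\mathcal E$. It is stable under $f\mapsto f_\pm$, derivatives and the bimodule products. If the $\tau_{ij}^{(r)}$ preserve $W_1$, the fixed point in Lemma 1 has entries in $\mathcal E'$. The action of $V$ in (a) then preserves $\mathcal E'$, so every $Y_W(a,z)$ lies in $\mathcal E'$. The converse holds because the $\tau_{ij}^{(r)}$ are the coefficients of $Y_W(t_{ij}^{(-1)},z)$.

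**Remark 2 (the vacuum module).** In [K], $V$ is denoted $\mathcal V_c(\overline R)$, after being identified with a vacuum module for $\mathrm A(\overline R)$. Its quantum vertex algebra structure there is the one in (5), transported along that identification. The universal property of a vacuum module follows quickly from our lemmas.

Let $W$ be restricted of level $c$, and let $w\in W$ be killed by all $\tau_{ij}^{(r)}$ with $r\ge0$. Then $B(x)w=A(x)^{-1}\mathcal T(x)w$ has no negative powers, so $B(x)w=w$. Let $T^+$ act on $W$ by $A$, and define $\varphi:V\to W$ by $\varphi(a)=aw$. Then $\varphi(\mathcal N(\mathbf x)\mathbf 1)=\mathcal N(\mathbf x)w$.

By (8), $\mathcal T(z)\mathcal N(\mathbf v)=\Gamma^{-1}\mathcal N(z,\mathbf v)$ on both modules, where $\Gamma$ is taken at $\mathbf u=(0)$. Together with (S) and $\mathcal N=\mathcal T_{[n]}$, this shows that $\varphi$ is an $\mathrm A(\overline R)$-homomorphism, and the only one with $\varphi(\mathbf 1)=w$.
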